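\documentclass[onecolumn,english]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Pump-independent trapping and a cube-root law for modes induced\\
in a self-defocusing system with localized pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two linearly coupled self-defocusing Lugiato-Lefever equations in
which a Gaussian beam of amplitude $P_0$ drives only the first field. For all
positive decay rates, all detunings and every nonzero coupling, we prove that an
exponentially localized stationary mode is induced in the partner field. We also
prove that every finite-energy solution ends up within a distance of this mode
that is bounded independently of $P_0$, although the mode itself grows without
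bound. As a consequence, at strong pumping the powers of every solution grow as
$P_0^{2/3}$ and $P_0^{2/9}$. We find both coefficients and the next term, of
order $(\ln P_0)^{3/2}$, and none of them depends on the losses or detunings. In
an explicit range of cavity parameters the mode is unique and attracts all
solutions, whatever the pump.
\end{abstract}

\maketitle

\section{Introduction}

Self-trapped waves usually owe their shape to a focusing nonlinearity that
opposes dispersion. In a lossy medium, a second balance is needed to replace the
dissipated energy. For a passive Kerr cavity fed by a coherent beam, both
balances are contained in the Lugiato-Lefever (LL) equation \cite{LL}. When the
nonlinearity is defocusing and the beam is narrow, the pump itself can confine
the light. Such modes have been found numerically and described by variational
and Thomas-Fermi approximations \cite{CSM1,CSM2}.

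The rigorous theory of the LL equation provides compact attractors
\cite{Ghidaglia,Laurencot,GM}, a priori bounds for stationary states \cite{MR},
and weighted estimates under localized driving \cite{FKKV}. The bounds in these
works grow with the pump, so they say little about the state of a strongly driven
cavity. Global convergence is known when a sufficiently strong two-photon
absorption is added \cite{GMR}. Recent work treats stable pulses under periodic
forcing \cite{BdR} and the tails of defocusing solitons on a uniform background
\cite{WD}.

Coupling two cavities and driving only one of them enriches the dynamics. Even
without dispersion, such a dimer can be bistable or self-pulsing \cite{Yelo}, and
it can act as an optical limiter \cite{Rodriguez}. Cardoso and dos Santos
\cite{CS} combined linear coupling with a localized pump. Integrating the coupled
LL equations from the vacuum, they observed a stationary localized mode in the
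unpumped field and recorded how its power varies with each parameter. Their
evidence is numerical and concerns selected parameter values and one initial
state.

Here we prove that the induced mode exists for all parameters and determine how
far any solution can stay from it. Our main result is that this distance is
bounded \emph{independently of the pump amplitude}, with no restriction on the
coupling, the detunings or the initial state. It leads to two-term laws for the
powers that hold for every solution, stationary or not. To our knowledge, neither
statement was available even for a single LL equation. The proofs use the
relative-energy method \cite{Dafermos} and interior estimates of Keller-Osserman
type, in the form given by Brezis \cite{Brezis}. The new step is to add to the
relative energy a large multiple of the power of the perturbation, counted only
\emph{outside} the pump spot.

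Section~\ref{sec:model} presents the model and the basic identities,
Sec.~\ref{sec:res} states and proves the results, and Sec.~\ref{sec:conc}
summarizes them and their limits.

\section{Theoretical Model}\label{sec:model}

The model of Ref.~\cite{CS}, posed for $x\in\mathbb R$, is
\begin{align}
\partial_tE_1&=\left[-(\alpha_1+i\Delta_1)+i\partial_x^2-i|E_1|^2\right]E_1
+i\kappa E_2+F(x),\label{LL1}\\
\partial_tE_2&=\left[-(\alpha_2+i\Delta_2)+i\partial_x^2-i|E_2|^2\right]E_2
+i\kappa E_1.\label{LL2}
\end{align}
We call the decay rates $\alpha_j>0$, the detunings $\Delta_j\in\mathbb R$ and
the coupling $\kappa\in\mathbb R$ the \emph{cavity parameters}. Replacing $E_2$
by $-E_2$ reverses the sign of $\kappa$, so we take $\kappa\ge0$. The powers are
$P_j=\|E_j\|^2$ for $j=1,2$, where $\|\cdot\|$ is the $L^2$ norm. Some results
hold for any pump $F\in L^2$. The others concern the Gaussian
\begin{equation}
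F(x)=p\,e^{-x^2/W^2},\qquad p=\frac{P_0}{\sqrt\pi\,W},\qquad
\ell=W\sqrt{\max(\ln p,0)}.\label{pump}
\end{equation}
The \emph{pump spot} $|x|<\ell$ is the region where $F>1$.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on the cavity
parameters and, for the Gaussian pump, on $W$. They never depend on $P_0$, on the
stationary state considered, or on the initial state.

Let $\alpha_-=\min_j\alpha_j$, $\alpha_+=\max_j\alpha_j$, $e_1=(1,0)$, and
\[
A=\begin{pmatrix}\alpha_1&0\\0&\alpha_2\end{pmatrix},\qquad
K=\begin{pmatrix}\Delta_1&-\kappa\\-\kappa&\Delta_2\end{pmatrix},\qquad
N(E)=\left(|E_1|^2E_1,\ |E_2|^2E_2\right).
\]
We write $k$ for the operator norm of $K$ and a prime for $\partial_x$. With
$G(E)=-E''+KE+N(E)$, the model reads $\partial_tE=-AE-iG(E)+Fe_1$. A
\emph{stationary state} is a solution $U\in H^2(\mathbb R;\mathbb C^2)$ of
\begin{equation}
-U''+(K-iA)U+N(U)=-iFe_1.\label{stat}
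\end{equation}

The nonlinearity enters through three real functions of $y,w\in\mathbb C$,
defined by
\[
R+iI=\left(|y+w|^2(y+w)-|y|^2y\right)\bar w,\qquad
Q=\tfrac14\left(|y+w|^4-|y|^4\right)-|y|^2\re(\bar yw).
\]

\begin{lemma}\label{alg}
For all $y,w\in\mathbb C$ and $\varepsilon,M>0$,
\begin{gather}
Q\le R\le5Q,\qquad R\ge\tfrac12|y|^2|w|^2,\qquad R\ge\tfrac14|w|^4,\label{a1}\\
\sqrt3\,|I|\le R,\qquad |I|\le\varepsilon R+\varepsilon^{-3}|y|^4,\label{a2}\\
M|w|^2\le R+M^2\,\mathbf 1_{\{|y|^2<2M\}}.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\xi+i\eta=(y+w/2)\bar w$ and $\tau=|w|^2/2$. Expansion gives
\[
R=3\xi^2+\eta^2+\tau^2,\quad I=2\xi\eta,\quad
|y|^2|w|^2=(\xi-\tau)^2+\eta^2,\quad Q=\xi^2+\tfrac12|y|^2|w|^2.
\]
The inequalities $(\xi-\tau)^2\le2\xi^2+2\tau^2$ and
$\tau^2\le2\xi^2+2(\xi-\tau)^2$ yield (\ref{a1}). For (\ref{a2}), use
$2\sqrt3|\xi\eta|\le3\xi^2+\eta^2$ and
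\[
|I|\le2|\xi||y||w|\le\varepsilon\xi^2+\varepsilon^{-1}|y|^2|w|^2
\le\varepsilon(\xi^2+\tau^2)+\varepsilon^{-3}|y|^4.
\]
If $|y|^2\ge2M$, then (\ref{a3}) follows from $R\ge|y|^2|w|^2/2$. Otherwise it
follows from $M|w|^2\le|w|^4/4+M^2$.
\end{proof}

The first bound in (\ref{a2}) is the cubic case of the known sector inequality
\cite{LP,OY}.

Given a stationary state $U$, let $w=E-U$, and let $R_j,I_j,Q_j$ be the functions
above evaluated at $(U_j,w_j)$. We measure the perturbation by $\En$ and use the
relative energy $D$:
\[
\En(w)=\|w\|_{H^1}^2+\int(R_1+R_2),\qquad
D=\int\left(\tfrac12|w'|^2+\tfrac12Kw\cdot\bar w+Q_1+Q_2\right).
\]
The perturbation obeys $\partial_tw=-Aw-i\Gamma$, where $\Gamma=G(U+w)-G(U)$ is
the $L^2$ gradient of $D$. Hence, for any bounded real Lipschitz function
$\chi(x)$,
\begin{align}
\frac{dD}{dt}&=-\sum_j\alpha_j\Big(\|w_j'\|^2+\int R_j\Big)
-\re\int Kw\cdot A\bar w,\label{dD}\\
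\frac12\frac{d}{dt}\|\chi w_j\|^2&=-\alpha_j\|\chi w_j\|^2+\int\chi^2I_j
+2\im\int\chi\chi'w_j'\bar w_j-\kappa\im\int\chi^2w_{3-j}\bar w_j.\label{dM}
\end{align}
The last term of (\ref{dM}) cancels on summing over $j$.

Since $H^1$ and $H^2$ are algebras, the usual fixed-point argument gives local
solutions in both spaces, and these continue as long as the $H^1$ norm stays
bounded. The identities (\ref{dD}) and (\ref{dM}) follow by differentiation for
$H^2$ data and extend to $H^1$ data by continuous dependence. By a
\emph{solution} we mean one with $E(0)\in H^1$. Theorem~\ref{trap} shows that all
solutions are global.

\section{Analytical results}\label{sec:res}

\textbf{\emph{Existence and localization of the induced mode}}: We first show
that a stationary state always exists, and that its size outside the spot is
insensitive to the pump inside.

\begin{theorem}\label{exist}
For all cavity parameters and every $F\in L^2$, there is a stationary state.
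Every stationary state has $U_2\not\equiv0$ if $\kappa\ne0$ and $F\not\equiv0$,
and satisfies
\begin{equation}
\int_{|x|>r+1}\left(|U'|^2+|U|^2+|U|^4\right)\le
C\Big(1+\int_{|x|>r}|F|^2\Big)\qquad\text{for all }r\ge0.\label{ext}
\end{equation}
For the Gaussian pump, there is a $\theta>0$, depending only on the cavity
parameters, such that
\begin{equation}
|U(x)|^2\le Ce^{-\theta(|x|-\ell)}\qquad\text{for }|x|\ge\ell+1.\label{tail}
\end{equation}
\end{theorem}

\begin{proof}
Multiply (\ref{stat}) by $\varphi\bar U$, with a weight $\varphi\ge0$, and
integrate:
\[
\int\varphi\Big(|U'|^2+KU\cdot\bar U+\sum_j|U_j|^4-iAU\cdot\bar U\Big)
=Z:=-\int\varphi'U'\cdot\bar U-i\int\varphi F\bar U_1.
\]
The imaginary part gives $\alpha_-\int\varphi|U|^2\le|Z|$. The real part then
gives
\begin{equation}
\int\varphi\left(|U'|^2+|U|^2+|U|^4\right)\le C|Z|.\label{key}
\end{equation}

For existence, work on $(-n,n)$ with Dirichlet conditions. The operator
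$L=-\partial_x^2+K-iA$ is Fredholm of index zero, and it is injective because
$A>0$. So $U\mapsto L^{-1}(-iFe_1-N(U))$ is a compact continuous map of $H_0^1$
into itself. The computation above with $\varphi=1$ shows that every solution of
$LU=\lambda(-iFe_1-N(U))$, $0\le\lambda\le1$, has $\|U\|_{H^1}\le C\|F\|$.
Schaefer's fixed-point theorem gives a solution with $\lambda=1$. As
$n\to\infty$, a subsequence converges weakly in $H^1$ and locally uniformly to a
solution of (\ref{stat}), which lies in $H^2$ by the equation. If $U_2\equiv0$
and $\kappa\neq0$, the second component of (\ref{stat}) forces $U_1\equiv0$, and
the first then forces $F\equiv0$.

Next take $\varphi=h^4$, where $h=0$ for $|x|\le r$, $h=1$ for $|x|\ge r+1$, and
$h$ is linear in between. Young's inequality gives
\[
|Z|\le4\int|h'|\,(h^2|U'|)(h|U|)+\int h^4|F||U|
\le\varepsilon\int h^4\left(|U'|^2+|U|^2+|U|^4\right)
+C_\varepsilon\int\left(|h'|^4+h^4|F|^2\right).
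\]
For small $\varepsilon$, this and (\ref{key}) prove (\ref{ext}).

Finally, let $Y(r)=\int_{|x|>r}(|U'|^2+|U|^2)$ and integrate over $|x|>r$ only.
The first term of $Z$ becomes a boundary term of modulus at most $-dY/dr$. Thus
(\ref{key}) gives $dY/dr\le-\theta Y+C\int_{|x|>r}|F|^2$ for some $\theta>0$. For
the Gaussian, $F\le e^{-(|x|-\ell)^2/W^2}$ when $|x|\ge\ell$, so $Y(\ell+1)\le C$
by (\ref{ext}). Integration gives $Y(r)\le Ce^{-\theta(r-\ell)}$ for
$r\ge\ell+1$. Since $|U(x)|^2\le Y(|x|)$, this proves (\ref{tail}).
\end{proof}

\textbf{\emph{Profile inside the pump spot}}: If each Kerr term is balanced
against its source, as in a dispersionless optical limiter, one expects
$U_j\approx-iz_j$, with
\begin{equation}
z_1=F^{1/3},\qquad z_2=(\kappa z_1)^{1/3}=\kappa^{1/3}F^{1/9}.\label{z}
\end{equation}
The next lemma justifies this for every stationary state.

\begin{lemma}\label{core}
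Let $F$ be Gaussian, $\kappa>0$ and $\ell\ge3$. For any stationary state,
$v=iU-z$ satisfies
\begin{equation}
\|v'\|^2+\sum_j\int\left(z_j^2|v_j|^2+|v_j|^4\right)\le C\ell^5,\qquad
\sup|v|\le C\ell^2.\label{vb}
\end{equation}
Moreover, there is an $\ell_0$, depending only on the cavity parameters and $W$,
such that for $\ell\ge\ell_0$
\begin{equation}
|U_j(x)|\ge\tfrac12z_j(x)\ge C^{-1}e^{\ell/(9W^2)}\qquad
\text{for }|x|\le\ell-1,\ j=1,2.\label{low}
\end{equation}
\end{lemma}

\begin{proof}
Substituting $U=-i(z+v)$ in (\ref{stat}) gives
\begin{equation}
-v''+(K-iA)v+N(z+v)-N(z)=\rho,\label{veq}
\end{equation}
where
\[
\rho_1=(q_1-\Delta_1+i\alpha_1)z_1+\kappa z_2,\qquad
\rho_2=(q_2-\Delta_2+i\alpha_2)z_2,\qquad
q_j=\frac{z_j''}{z_j}=\frac{4x^2}{9^jW^4}-\frac{2}{3^jW^2}.
\]
For $|x|\le\ell$ we have $z_1\ge1$, so $z_2\le Cz_1$ and
$|\rho_j|\le C\ell^2z_j$. For $|x|\ge\ell$ we have
$z_j\le Ce^{-2\ell(|x|-\ell)/(9W^2)}$. Hence $\int_{|x|>\ell}|z|^2\le C$ and
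$\int_{|x|>\ell}|\rho|^2\le C\ell^3$.

Put $S=\sum_j\int R(z_j,v_j)$. Using (\ref{ext}) for $|x|>\ell+1$, and
(\ref{a1}) with the Cauchy-Schwarz inequality for $|x|<\ell+1$, we get
\begin{equation}
\|v\|^2\le C+C\ell^{1/2}S^{1/2}.\label{vL2}
\end{equation}
In the same way, $\int_{|x|<\ell}|\rho_j||v_j|\le C\ell^{5/2}S^{1/2}$. Multiply
(\ref{veq}) by $\bar v$, integrate, and take the real part:
\[
\|v'\|^2+S\le k\|v\|^2+\sum_j\int|\rho_j||v_j|
\le(k+1)\|v\|^2+C\ell^3+C\ell^{5/2}S^{1/2}\le C\ell^3+C\ell^{5/2}S^{1/2}.
\]
Therefore $\|v'\|^2+S\le C\ell^5$. Then (\ref{vL2}) gives $\|v\|^2\le C\ell^3$,
and $\sup|v|^2\le\|v\|\|v'\|\le C\ell^4$. This proves (\ref{vb}). For
$|x|\le\ell-1$ we have $F\ge e^{\ell/W^2}$, so
$z_j\ge C^{-1}e^{\ell/(9W^2)}$. This exceeds $2\sup|v|$ when $\ell$ is large,
which proves (\ref{low}).
\end{proof}

\textbf{\emph{Influence of the initial state}}: We now come to the main result.
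It assumes neither uniqueness nor stability of the stationary state.

\begin{theorem}\label{trap}
Let the cavity parameters be arbitrary, let $U$ be any stationary state, let $E$
be any solution, and put $w=E-U$.

(a) For every $F\in L^2$, the solution is global, and for all $r,t\ge0$
\begin{equation}
\En(w(t))\le Ce^{-\alpha_-t/4}\En(w(0))
+C\Big(1+r+\int_{|x|>r}|F|^2\Big).\label{ta}
\end{equation}

(b) For the Gaussian pump and $\kappa>0$, with $C$ independent of $P_0$,
\begin{equation}
\En(w(t))\le Ce^{-\alpha_-t/4}\En(w(0))+C.\label{tb}
\end{equation}
\end{theorem}

The last term of (\ref{ta}) does not involve the values of $F$ in $|x|<r$, which
may be arbitrarily large and rough. Part (b) also removes the dependence on the
size of the spot.

\begin{proof}
Fix $r\ge0$ and set
\[
c=1+5k\alpha_+/\alpha_-,\qquad d=2\sqrt c/\alpha_-.
\]
Let $\chi=0$ for $|x|\le r+1$, $\chi=1$ for $|x|\ge r+1+d$, and let $\chi$ be
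linear in between. Define
\[
V=D+\frac c2\|\chi w\|^2,\qquad T=\|w'\|^2+\int(R_1+R_2)+c\|\chi w\|^2,
\]
together with two numbers that depend only on the stationary state,
\[
X=\int_{|x|>r+1}|U|^4,\qquad
B=\sum_j\operatorname{meas}\left\{x:\ |x|<r+1+d,\ |U_j(x)|^2<2c\right\}.
\]

Apply (\ref{a3}) with $M=c$ on $|x|<r+1+d$, and use $\chi=1$ elsewhere. This
gives
\begin{equation}
c\|w\|^2\le T+c^2B.\label{coer}
\end{equation}
Since $c\ge5k$, the term of $V$ containing $K$ is at most $T/10+CB$ in modulus.
By (\ref{a1}), the sum of the other terms lies between $T/5$ and $T$. Hence
\begin{equation}
\tfrac1{10}T-CB\le V\le\tfrac{11}{10}T+CB.\label{equiv}
\end{equation}

From (\ref{dD}) and (\ref{dM}),
\[
\frac{dV}{dt}\le-\alpha_-T+k\alpha_+\|w\|^2+\frac{2c}{d}\|w'\|\|\chi w\|
+c\sum_j\int\chi^2|I_j|.
\]
We bound the last three terms by (\ref{coer}), by the choice of $d$, and by
(\ref{a2}) with $\varepsilon=\alpha_-/(2c)$, respectively:
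\begin{align*}
k\alpha_+\|w\|^2&\le\frac{\alpha_-}{5}T+CB,\\
\frac{2c}{d}\|w'\|\|\chi w\|&\le\frac{\alpha_-}{2}\left(\|w'\|^2+c\|\chi w\|^2\right),\\
c\sum_j\int\chi^2|I_j|&\le\frac{\alpha_-}{2}\int(R_1+R_2)+CX.
\end{align*}
The last line is where the cutoff matters, since it keeps the large intensity in
the spot out of the error term. Adding the three bounds and using (\ref{equiv}),
\[
\frac{dV}{dt}\le-\frac{3\alpha_-}{10}T+C(X+B)\le-\frac{\alpha_-}{4}V+C(X+B).
\]
By (\ref{coer}) and $c\ge1$, we have $T\le c\,\En$ and $\En\le2T+CB$. Gronwall's
inequality and (\ref{equiv}) therefore give
\[
\En(w(t))\le Ce^{-\alpha_-t/4}\En(w(0))+C(X+B).
\]
In particular, the $H^1$ norm cannot blow up.

Part (a) follows from $B\le4(r+1+d)$ and (\ref{ext}). For part (b), take
$r=\ell$, so that $X\le C$. If $\ell$ exceeds a fixed threshold, (\ref{low})
gives $|U_j|^2\ge2c$ on $|x|\le\ell-1$, and so $B\le4(d+2)$. Below that
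threshold, (\ref{tb}) is contained in (\ref{ta}).
\end{proof}

For the Gaussian pump, every solution thus has $\En(w(t))\le C$ after some time
$t_0$. For the vacuum initial state and $p\ge2$ one can take $t_0=C\ln p$,
because (\ref{key}) with $\varphi=1$ gives $\En(-U)\le C\|F\|^2$. All stationary
states, periodic orbits and chaotic sets lie in one $H^1$ ball whose radius does
not depend on $P_0$.

Inside the spot the deviation is smaller still. For $t\ge t_0$ and
$\ell\ge\ell_0$,
\begin{equation}
|E_j(x,t)-U_j(x)|^2\le C/z_j(x)\qquad\text{for }|x|\le\ell-1.\label{point}
\end{equation}
To see this, let $J$ be a unit interval that starts at $x$ and extends toward the
origin. On $J$ we have $z_j\ge C^{-1}z_j(x)$, so (\ref{a1}) and (\ref{low}) give
$\|w_j\|_{L^2(J)}\le C/z_j(x)$. Now use
$|w_j(x)|^2\le\|w_j\|_{L^2(J)}^2+2\|w_j\|_{L^2(J)}\|w_j'\|$. As $P_0$ grows, any
bistability or self-pulsing is therefore expelled to the edges of the spot.

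\textbf{\emph{Influence of the pump amplitude $P_0$ and width $W$}}: The trapping
estimate allows us to compute the powers without knowing the long-time dynamics.

\begin{theorem}\label{law}
Fix $W>0$ and any cavity parameters with $\kappa>0$, and let $F$ be Gaussian. For
all sufficiently large $p$, every solution satisfies, for $t\ge t_0$,
\begin{align}
\sup_x|E_j(x,t)+iz_j(x)|&\le C\ln p,\label{prof}\\
P_1(t)&=\sqrt{\frac{3\pi}{2}}\;W\,p^{2/3}+\frac{16}{81\,W}(\ln p)^{3/2}
+O\big((\ln p)^{5/4}\big),\label{P1}\\
P_2(t)&=3\sqrt{\frac{\pi}{2}}\;W\kappa^{2/3}p^{2/9}+\frac{16}{729\,W}(\ln p)^{3/2}
+O\big((\ln p)^{5/4}\big).\label{P2}
\end{align}
For stationary states, the normalized mean square widths obey
$\|xU_j\|^2/\|U_j\|^2\to3^jW^2/4$ as $p\to\infty$.
\end{theorem}

\begin{proof}
Let $U$ be a stationary state and $t\ge t_0$. Then $\sup|w|\le C$, and
(\ref{prof}) follows from (\ref{vb}). Next,
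\[
\left|P_j(t)-\|U_j\|^2\right|\le2\int|U_j||w_j|+\|w\|^2\le C\ell^{1/2},
\]
where we used (\ref{a1}) and the Cauchy-Schwarz inequality on $|x|<\ell+1$, and
(\ref{ext}) outside. It remains to expand
\[
\|U_j\|^2=\|z_j\|^2+\int\left(2z_j\re v_j+|v_j|^2\right).
\]
The Gaussian integrals $\|z_j\|^2$ are the leading terms of (\ref{P1}) and
(\ref{P2}).

Let $\psi=1$ for $|x|\le\ell-2$, $\psi=0$ for $|x|\ge\ell-1$, and let $\psi$ be
linear in between. The region $|x|>\ell+1$ contributes $O(1)$ to the last
integral, by (\ref{ext}). The region $\ell-2<|x|<\ell+1$ has length $6$, so it
contributes $O(\ell^{5/2})$, in absolute value, by (\ref{vb}) and the
Cauchy-Schwarz inequality.

On $|x|\le\ell-1$ we have $1/z_j\le\delta:=Ce^{-\ell/(9W^2)}$, and $\delta$ times
any fixed power of $\ell$ is bounded. In particular,
$\int\psi|v_j|^2\le C\delta^2\ell^5=O(1)$. So far we have
\begin{equation}
\|U_j\|^2=\|z_j\|^2+2\int\psi z_j\re v_j+O(\ell^{5/2}).\label{red}
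\end{equation}

Multiply component $j$ of (\ref{veq}) by $\psi/z_j$, integrate, and take the real
part. Since $|(\psi/z_j)'|\le C\ell\delta$, integration by parts and (\ref{vb})
show that the derivative term is $O(1)$. The terms containing $K-iA$ are
$O(\delta\ell^3)=O(1)$. The nonlinear term has integrand
\[
\frac{\psi}{z_j}\re\left(|z_j+v_j|^2(z_j+v_j)-z_j^3\right)
=3\psi z_j\re v_j+\psi\,O\big(|v_j|^2+\delta|v_j|^3\big),
\]
and the remainder integrates to $O(1)$. On the right-hand side,
$\re\rho_j/z_j=4x^2/(9^jW^4)+O(1)$. Hence
\[
3\int\psi z_j\re v_j=\frac{8\ell^3}{3\cdot9^jW^4}+O(\ell^2).
\]
Inserting this in (\ref{red}), with $\ell=W\sqrt{\ln p}$, proves (\ref{P1}) and
(\ref{P2}).

Finally, (\ref{vb}) gives $\int_{|x|<\ell+1}\big||U_j|^2-z_j^2\big|\le C\ell^3$.
Together with (\ref{tail}) and the decay of $z_j$, this yields
$\|xU_j\|^2=\|xz_j\|^2+O(\ell^5)$. The limit of the widths follows because
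$\|xz_j\|^2=(3^jW^2/4)\|z_j\|^2$ and $\|z_j\|^2$ grows as a power of $p$.
\end{proof}

The decay rates and detunings appear only in the error terms. The induced mode is
asymptotically $\sqrt3$ times as wide as the pumped one, and
\[
P_2/P_1\sim\sqrt3\,\kappa^{2/3}p^{-4/9}\longrightarrow0.
\]
Reference~\cite{CS} found $P_2>P_1$ at $P_0=3$ and sufficiently large coupling.
Theorem~\ref{law} shows that, at any fixed coupling, this ordering is lost at
strong pumping on every branch of solutions.

\textbf{\emph{Influence of the coupling, decay rates and detunings}}: We close
with a range of cavity parameters in which the trapping ball shrinks to a point.

\begin{theorem}\label{uniq}
Suppose that $\mu_j=\Delta_j+\sqrt3\,\alpha_j>0$ for $j=1,2$, and that
\begin{equation}
\kappa^2\left(\alpha_1^2-\alpha_1\alpha_2+\alpha_2^2\right)
<\alpha_1\alpha_2\,\mu_1\mu_2.\label{cond}
\end{equation}
Then, for every $F\in L^2$, the stationary state is unique, and every solution
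satisfies $\En(w(t))\le Ce^{-\gamma t}\En(w(0))$. The constants $C$ and
$\gamma>0$ depend only on the cavity parameters.
\end{theorem}

\begin{proof}
By (\ref{cond}) and continuity, we can choose $0<\sigma<\sqrt3$ such that
$m_j=\Delta_j+\sigma\alpha_j>0$ and
\begin{equation}
\kappa^2\left[(\alpha_1+\alpha_2)^2+\sigma^2(\alpha_1-\alpha_2)^2\right]
<4\alpha_1\alpha_2m_1m_2.\label{conds}
\end{equation}
This implies $\kappa^2<m_1m_2$, so $K+\sigma A$ is positive definite. By
(\ref{a1}), the functional $V=D+\frac\sigma2\sum_j\alpha_j\|w_j\|^2$ then lies
between two positive multiples of $\En$. With $\zeta=\int w_2\bar w_1$, the
identities (\ref{dD}) and (\ref{dM}) with $\chi=1$ give
\[
\frac{dV}{dt}=-\sum_j\alpha_j\Big[\|w_j'\|^2+\int(R_j-\sigma I_j)+m_j\|w_j\|^2\Big]
+\kappa\left[(\alpha_1+\alpha_2)\re\zeta-\sigma(\alpha_1-\alpha_2)\im\zeta\right].
\]
By (\ref{a2}), $R_j-\sigma I_j\ge(1-\sigma/\sqrt3)R_j$. Since
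$|\zeta|\le\|w_1\|\|w_2\|$, condition (\ref{conds}) bounds the last term by
$(1-\varepsilon)\sum_j\alpha_jm_j\|w_j\|^2$ for some $\varepsilon>0$. Hence
$dV/dt\le-\gamma V$. A second stationary state would make $V$ constant in time,
so it must coincide with $U$.
\end{proof}

For identical cavities the hypotheses become $\kappa<\Delta+\sqrt3\,\alpha$. At
$\kappa=0$ this is the classical threshold for the absence of bistability under
uniform pumping. It includes the profiles computed in Ref.~\cite{CS} for
$\alpha=\Delta=1$ and $\kappa=1,2$, and all three equal-power points reported
there. For those parameters, the convergence seen from the vacuum holds for every
initial state and every pump. The cases $(\alpha,\Delta,\kappa)=(1,1,5)$ and
$(1,-1,1)$ of that work lie outside this range, but are covered by
Theorems~\ref{exist}--\ref{law}.

\section{Conclusion}\label{sec:conc}

We have proved that a Gaussian pump acting on one of two coupled self-defocusing
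fields induces an exponentially localized stationary mode in the other, for all
losses and detunings and every nonzero coupling. Every solution is eventually
trapped near this mode, at a distance bounded independently of the pump
amplitude. At strong pumping, each field follows the cube root of its source, and
the powers obey the two-term laws (\ref{P1}) and (\ref{P2}).

Convergence to a single state is proved only under the hypotheses of
Theorem~\ref{uniq}. Outside that range our results confine the remaining dynamics
but do not classify it. The strong-pump laws are asymptotic, with constants that
we have not optimized, so they do not replace simulations at moderate $P_0$.

It would be interesting to know whether the dimension of the attractor is also
bounded independently of $P_0$, and how the laws change when the coupling grows
together with the pump.

\end{document}
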